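\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Si}{\Sigma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{On linear recursions and the Atiyah problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

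\begin{abstract}
We give short proofs of Grabowski's theorems on the values of $l^2$-Betti numbers: every non-negative real number arises from a finitely generated group, every such number with a computable binary expansion arises from a finitely presented group, and an explicit irrational number arises from the cube of the lamplighter group. All three follow from one dimension formula, proved by solving a first order linear recursion along runs of lamps. For the first theorem the group is the product of the lamplighter group with a shift extension of a right-angled Coxeter group, and the kernel is cut out by three scalar equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When Atiyah \cite{Ati} defined $l^2$-Betti numbers, he asked whether they can be irrational. The question has a well-known algebraic form. A matrix $T$ over the rational group ring of a countable group $G$ acts on column vectors with entries in $l^2G$, and its kernel has a von Neumann dimension $\dim_G\ker T$. The numbers obtained in this way are the \textbf{$l^2$-Betti numbers arising from $G$}, and we write $\cC(G)$ for the set of them. The \emph{Atiyah problem} is the following.

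\begin{question*}
Given $G$, which real numbers lie in $\cC(G)$?
\end{question*}

If $G$ is finitely presented, each element of $\cC(G)$ is an $l^2$-Betti number of the universal covering of a closed manifold with fundamental group $G$. If $G$ is only finitely generated, the same holds for some normal covering with deck group $G$. See \cite[Lemma 10.5]{Luc} and \cite{GLSZ}.

The first surprising values came from the lamplighter group
$$
L=\Z/2\Z\wr\Z .
$$
Grigorchuk and \.Zuk \cite{GZ} found that $\frac13\in\cC(L)$, and Dicks and Schick \cite{DS} explained their computation by means of explicit projections in $\Q L$. Austin \cite{Aus} then proved that finitely generated groups give uncountably many values. That they give all non-negative reals was shown by Grabowski \cite{Gra14} and, independently, by Pichot, Schick and \.Zuk \cite{PSZ}. Grabowski's proof goes through measured groupoids and Turing machines embedded in group rings. The proof in \cite{PSZ} classifies certain clusters in a Cayley graph and computes their Haar measures in subgroups of a Bernoulli space. Our purpose is to give a proof which needs none of this.

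\subsection{Results}

The following four statements are the main results of \cite{Gra14}, and they carry the same numbers there.

\begin{theorem}\label{thm-lamp}
The irrational number
$$
\alpha=\frac1{64}-\frac18\sum_{k=1}^\infty 2^{-(k^2+4k+6)}
$$
lies in $\cC(L^3)$.
\end{theorem}

\begin{corollary}\label{cor-lamp}
We have $\alpha\in\cC(G^3)$ for the finitely presented group
$$
G=\langle a,t,s\mid a^2=1,\ [t,s]=1,\ [t^{-1}at,a]=1,\ s^{-1}as=at^{-1}at\rangle .
$$
\end{corollary}

\begin{theorem}\label{thm-fg}
For every real $r\ge0$ there is a finitely generated group $G$ with $r\in\cC(G)$.
\end{theorem}

A real $r\ge 0$ has a \textbf{computable binary expansion} if its fractional part is $\sum_{k\in S}2^{-k}$ for a computable set $S$ of positive integers.

\begin{theorem}\label{thm-fp}
For every real $r\ge 0$ with a computable binary expansion there is a finitely presented group $G$ with $r\in\cC(G)$.
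\end{theorem}

Apart from the basic properties of von Neumann dimension, the proofs of Theorems \ref{thm-lamp} and \ref{thm-fg} use no outside results. As in \cite{Gra14}, Corollary \ref{cor-lamp} uses that the group in it contains $L$, and Theorem \ref{thm-fp} uses Higman's embedding theorem. The general theory of Turing dynamical systems, which is the tool in \cite{Gra14}, is neither used nor reproved.

\subsection{Summary}

Section \ref{sec-formula} proves one formula. For any group $H$ and any matrices $A,B,C$ over $\Q H$ of suitable sizes, it exhibits
$$
\sum_{k\ge0}2^{-k-2}\dim_H(\ker C\cap\ker BA^k)
$$
as a kernel dimension over $L\times H$. The idea is to start a vector in $\ker C$ at the left end of a run of $k$ lamps, multiply it by $A$ at each step, and require it to lie in $\ker B$ at the right end.

Section \ref{sec-examples} chooses $A,B,C$ so that the $k$-th term detects whether a polynomial vanishes at $k$, or whether $k$ belongs to a prescribed set. Section \ref{sec-atiyah} deduces the theorems. For Theorem \ref{thm-fg} one needs only Section \ref{sec-formula} and Subsections \ref{sub-set} and \ref{sub-fg}.

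\subsection{Sources of the ideas}

The projections in Lemma \ref{lem-runs} are those of Dicks and Schick \cite[Section 3]{DS}. Writing a kernel dimension as a weighted sum over finite patterns is the method of \cite{DS,Aus,Gra14,PSZ}. Letting a fixed operator read an infinite set which is stored in the group is Austin's idea, refined in \cite{Gra14,PSZ}, and both of these papers pass to finitely presented groups by Higman's theorem. Storing a set in the commutation relations between conjugates of one element is an old device in group theory; compare \cite{Hal}.

The closest work to Subsection \ref{sub-poly} is \cite{Gra16,AC}, where irrational values are obtained from $L$ itself by solving linear systems on explicit families of graphs. In particular, Ara and Claramunt \cite{AC} obtain numbers of the form $q_0+q_1\sum_k2^{-p(k)}$, with $p$ a polynomial and $q_0,q_1$ rational, and they relate $\cC(L)$ to rational series. Expressing a polynomial sequence through the powers of a matrix is classical.

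What we add is the formula with coefficients in an arbitrary direct factor $H$, and its two applications. Since the set is stored in $H$, it affects neither the patterns nor their weights. Since the equations form a one-way recursion, there are no eigenvalues to compute and no exceptional patterns to classify.

\subsection{Notation, conventions and a lemma}

All groups are countable, $\N=\{0,1,2,\dots\}$, and $|k|=k_1+\dots+k_m$ for $k\in\N^m$. Group rings act on the left, and matrices may be rectangular. This does not change $\cC(G)$, because $\ker T=\ker T^*T$. The common kernel of several matrices with the same number of columns is the kernel of the matrix obtained by stacking them.

A \textbf{module} is a closed subspace $V\subset(l^2G)^d$ invariant under the right action of $G$. Its dimension is $\dim_GV=\sum_{i=1}^d\langle P\zeta_i,\zeta_i\rangle$, where $P$ is the orthogonal projection onto $V$ and $\zeta_i$ is the identity of $G$ placed in the $i$-th coordinate. For a projection $p\in\Q G$, the dimension of $p\,l^2G$ is thus the coefficient of $1$ in $p$, called the \textbf{trace} of $p$. We use the following standard facts \cite[Section 1.1]{Luc}.
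\begin{itemize}
\item Dimension is additive on countable orthogonal sums, and only the zero module has dimension $0$.
\item Dimension is preserved by bounded equivariant bijections.
\item $\dim_{G\times H}(V\otimes W)=\dim_GV\cdot\dim_HW$.
\end{itemize}

\begin{lemma}\label{lem-basic}
The set $\cC(G)$ is closed under addition. If $H$ is a subgroup of $G$, then $\cC(H)\subset\cC(G)$.
\end{lemma}

\begin{proof}
For the first claim take block sums. For the second, let $T$ be a matrix over $\Q H$ with $d$ columns. Then $T^*T$ preserves the subspace $(l^2H)^d$ of $(l^2G)^d$ and its orthogonal complement. So the projections onto the kernel over $G$ and over $H$ agree on $(l^2H)^d$, which contains the vectors $\zeta_i$.
\end{proof}

\section{Linear recursions along runs}\label{sec-formula}

\subsection{Definitions}

Let $a,t$ be the standard generators of $L$. The elements $a_n=t^nat^{-n}$, $n\in\Z$, are then a basis of $\bigoplus_\Z\Z/2\Z$. Put
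$$
e_n=\frac{1+a_n}2,\qquad f_n=\frac{1-a_n}2=1-e_n .
$$
These are commuting projections in $\Q L$, and a product of $m$ of them with distinct indices has trace $2^{-m}$. For $i,j\in\N$ let
$$
p_{i,j}=f_{-i-1}\,(e_{-i}\,e_{-i+1}\cdots e_{j-1})\,f_j .
$$
The bracket has $i+j$ factors, so $p_{0,0}=f_{-1}f_0$. One should picture a maximal run of $i+j$ lamps in the state $e$, with $i$ of them at negative positions.

\begin{lemma}\label{lem-runs}\leavevmode
\begin{enumerate}
\item The $p_{i,j}$ are pairwise orthogonal projections of trace $2^{-i-j-2}$, and their sum is the identity of $l^2L$.
\item $f_{-1}=\sum_{k}p_{0,k}$, \ $f_0=\sum_{k}p_{k,0}$, \ and \ $e_0=\sum_{i\ge0,\,j\ge1}p_{i,j}$.
\item $p_{i,j}\,t=t\,p_{i+1,j-1}$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j<j'$, then $p_{i,j}$ has the factor $f_j$ and $p_{i',j'}$ has the factor $e_j$. If $i<i'$, they have the factors $f_{-i-1}$ and $e_{-i-1}$. This gives orthogonality. The traces add up to $1$, so the orthogonal complement of all the images has dimension $0$.

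(2) The product $p_{i,j}$ contains $f_{-1}$ if $i=0$ and $e_{-1}$ otherwise. It contains $f_0$ if $j=0$ and $e_0$ otherwise. Now use (1).

(3) We have $t^{-1}e_nt=e_{n-1}$ for all $n$.
\end{proof}

\subsection{The dimension formula}

\begin{proposition}\label{prop-formula}
Let $H$ be a group and let $A,B,C$ be matrices over $\Q H$ with $d$ columns, $A$ being square. Let $K$ be the module of all $\xi\in l^2(L\times H)^d$ such that
\begin{equation}\label{eq-system}
e_0(t-A)\xi=0,\qquad f_{-1}C\xi=0,\qquad f_0B\xi=0 .
\end{equation}
Then
$$
\dim_{L\times H}K=\sum_{k\ge0}2^{-k-2}\dim_H(\ker C\cap\ker BA^k).
$$
\end{proposition}

\begin{proof}
Write $\cH=l^2(L\times H)^d=l^2L\otimes(l^2H)^d$. The ring $\Q L$ acts on the first factor and $A,B,C$ act on the second, so they commute. For $\xi\in\cH$ put $\xi_{i,j}=p_{i,j}\xi$. By Lemma \ref{lem-runs}, the system \eqref{eq-system} is equivalent to
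\begin{equation}\label{eq-recursion}
\xi_{i+1,j-1}=t^{-1}A\,\xi_{i,j},\qquad C\xi_{0,k}=0,\qquad B\xi_{k,0}=0
\end{equation}
for all $i,k\ge0$ and $j\ge1$. Each of these equations involves only one value of the sum of the two indices. Hence $K$ is the orthogonal sum of the modules
$$
K_k=K\cap\bigoplus_{i+j=k}p_{i,j}\cH,\qquad k\in\N .
$$

Fix $k$. By Lemma \ref{lem-runs}(3), the operator $t^{-1}A$ maps $p_{i,j}\cH$ into $p_{i+1,j-1}\cH$ when $j\ge1$. So the solutions of the recursion in \eqref{eq-recursion} which lie in $\bigoplus_{i+j=k}p_{i,j}\cH$ are given by
$$
\xi_{i,k-i}=t^{-i}A^i\eta\qquad(0\le i\le k),
$$
where $\eta=\xi_{0,k}$ is an arbitrary vector of $p_{0,k}\cH$. The two boundary conditions then say that $C\eta=0$ and $BA^k\eta=0$. Therefore $\xi\mapsto\xi_{0,k}$ is a bounded equivariant bijection
$$
K_k\longrightarrow p_{0,k}\,l^2L\otimes(\ker C\cap\ker BA^k).
$$
The right hand side has dimension $2^{-k-2}\dim_H(\ker C\cap\ker BA^k)$. Summing over $k$ finishes the proof.
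\end{proof}

\section{Examples}\label{sec-examples}

As a first illustration, let $H$ be trivial, $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $B=C=(0\ \ 1)$. Then $\ker C\cap\ker BA^k$ is a line for even $k$ and zero for odd $k$. We recover the value $\frac14+\frac1{16}+\dots=\frac13\in\cC(L)$ from \cite{GZ}.

\subsection{A group associated to a set of positive integers}\label{sub-set}

For a set $\Si$ of positive integers consider the right-angled Coxeter group
$$
W_\Si=\langle\, b_i\ (i\in\Z)\mid b_i^2=1,\ \ (b_ib_j)^2=1\text{ whenever }|i-j|\in\Si\,\rangle .
$$
Shifting the indices is an automorphism of $W_\Si$. Let $H_\Si=W_\Si\rtimes\langle u\rangle$, where $u$ has infinite order and $u^{-1}b_iu=b_{i+1}$. Writing $b=b_0$, we have
\begin{equation}\label{eq-presentation}
H_\Si=\langle\, b,u\mid b^2=1,\ \ (b\,u^{-k}bu^k)^2=1\text{ for }k\in\Si\,\rangle .
\end{equation}

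\begin{lemma}\label{lem-dihedral}
Let $k\ge1$. The elements $b_0,b_k$ generate a Klein four-group if $k\in\Si$. Otherwise $b_0b_k$ has infinite order.
\end{lemma}

\begin{proof}
Let $D=\langle x,y\mid x^2,y^2,(xy)^2\rangle$ if $k\in\Si$, and let $D=\langle x,y\mid x^2,y^2\rangle$ otherwise. There is a homomorphism $D\to W_\Si$ with $x\mapsto b_0$ and $y\mapsto b_k$. The assignment $b_0\mapsto x$, $b_k\mapsto y$, and $b_i\mapsto1$ for all other $i$, respects the relations of $W_\Si$ and gives a left inverse. So $D$ embeds in $W_\Si$.
\end{proof}

\begin{proposition}\label{prop-set}
The module of all $\xi\in l^2(L\times H_\Si)$ such that
$$
e_0(t-u)\xi=0,\qquad f_{-1}(1-b)\xi=0,\qquad f_0(1+b)\xi=0
$$
has dimension $\frac1{16}\sum_{k\in\Si}2^{-k}$. In particular, this number lies in $\cC(L\times H_\Si)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop-formula} with $d=1$, $A=u$, $B=1+b$ and $C=1-b$. Since $BA^k=u^k(1+b_k)$, the dimension in question is $\sum_{k\ge0}2^{-k-2}\dim_{H_\Si}V_k$, where
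$$
V_k=\{\eta\in l^2H_\Si : b_0\eta=\eta,\ b_k\eta=-\eta\}.
$$
Clearly $V_0=0$. For $k\ge1$ we use Lemma \ref{lem-dihedral}. If $k\in\Si$, then $V_k$ is the image of the projection $\frac14(1+b_0)(1-b_k)$, whose trace is $\frac14$. If $k\notin\Si$ and $\eta\in V_k$, then $b_0b_k\eta=-\eta$. So $|\eta|$ is constant on each of the infinite cosets $\langle b_0b_k\rangle h$, and since $\eta$ is square-summable it is zero.
\end{proof}

\subsection{Zeros of a polynomial}\label{sub-poly}

\begin{proposition}\label{prop-poly}
For every non-zero $P\in\Q[x_1,\dots,x_m]$ we have
$$
\sum_{k\in\N^m,\ P(k)=0}2^{-|k|-2m}\ \in\ \cC(L^m).
$$
\end{proposition}

\begin{proof}
Identify the space of rational polynomials in $x_1,\dots,x_m$ of degree at most $\deg P$ with $\Q^d$. Let $A_n$ be the matrix of the substitution $x_n\mapsto x_n+1$, and let $C$ be a rational matrix whose kernel is spanned by $P$.

We claim that for $0\le n\le m$ there are a matrix $C_n$ over $\Q[L^n]$ and an element $\varphi_n\in\Q[L^n]$ such that, for every rational matrix $B$ with $d$ columns,
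$$
\dim_{L^n}(\ker C_n\cap\ker\varphi_nB)=\sum_{k\in\N^n}2^{-|k|-2n}\dim_\C(\ker C\cap\ker BA_n^{k_n}\cdots A_1^{k_1}).
$$
For $n=0$ take $C_0=C$ and $\varphi_0=1$. Given $C_n$ and $\varphi_n$, define over $L\times L^n$
$$
C_{n+1}=\begin{pmatrix}e_0(t-A_{n+1})\\ f_{-1}C_n\end{pmatrix},\qquad\varphi_{n+1}=f_0\varphi_n ,
$$
where $t,e_0,f_{-1},f_0$ refer to the new factor. Proposition \ref{prop-formula} with $H=L^n$ gives
$$
\dim_{L^{n+1}}(\ker C_{n+1}\cap\ker\varphi_{n+1}B)=\sum_{l\ge0}2^{-l-2}\dim_{L^n}(\ker C_n\cap\ker\varphi_nBA_{n+1}^l).
$$
Applying the inductive hypothesis to each matrix $BA_{n+1}^l$ proves the claim.

Now take $n=m$ and let $B$ be evaluation at the origin. Then $BA_m^{k_m}\cdots A_1^{k_1}P=P(k)$. So the dimension over $\C$ in the claim is $1$ if $P(k)=0$, and $0$ otherwise.
\end{proof}

\section{Atiyah problem}\label{sec-atiyah}

\subsection{The lamplighter group}

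\begin{proof}[Proof of Theorem \ref{thm-lamp}]
Put $\theta=\sum_{j\ge1}2^{-j^2}$. Since $k^2+4k+6=(k+2)^2+2$, we have
$$
\alpha=2^{-6}-2^{-5}\left(\theta-\tfrac12-\tfrac1{16}\right)=2^{-5}(1-\theta)+2^{-9}.
$$
The binary expansion of $\theta$ is not eventually periodic, so $\alpha$ is irrational. The kernel of $1-e_1e_2\cdots e_9$ has dimension $2^{-9}$. By Lemma \ref{lem-basic} it remains to show that $2^{-5}(1-\theta)\in\cC(L^3)$.

Apply Proposition \ref{prop-poly} to
$$
P(x,y,z)=(x+y-1)^2-4(z-x).
$$
At a zero of $P$ in $\N^3$ the integer $x+y-1\ge-1$ is even, so it equals $2(j-1)$ for some $j\ge1$. The zeros are therefore listed without repetition by
$$
y=2j-1-x,\qquad z=x+(j-1)^2,\qquad\text{where } j\ge1,\ \ 0\le x\le2j-1 .
$$
For such a zero $x+y+z=j^2+x$. Hence $\cC(L^3)$ contains
$$
\sum_{j\ge1}\sum_{x=0}^{2j-1}2^{-j^2-x-6}
=2^{-5}\sum_{j\ge1}\left(2^{-j^2}-2\cdot2^{-(j+1)^2}\right)
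=2^{-5}(1-\theta).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lamp}]
The elements $a,t$ of $G$ generate a copy of $L$, as shown in \cite{GLSZ}. So $L^3$ is a subgroup of $G^3$, and Lemma \ref{lem-basic} applies.
\end{proof}

\subsection{Finitely generated groups}\label{sub-fg}

\begin{proof}[Proof of Theorem \ref{thm-fg}]
Choose $n\in\N$ with $r<2^n$, and expand $2^{-n}r$ in binary:
\begin{equation}\label{eq-binary}
r=2^n\sum_{k\in\Si}2^{-k}
\end{equation}
for a set $\Si$ of positive integers. Then $r$ is $2^{n+4}$ times the number in Proposition \ref{prop-set}, so $r\in\cC(L\times H_\Si)$ by Lemma \ref{lem-basic}. The group $L\times H_\Si$ is generated by $a,t,b,u$.
\end{proof}

\begin{remark*}
The group can be taken to be solvable, a feature of the examples in \cite{PSZ}. Indeed, the groups $D$ in the proof of Lemma \ref{lem-dihedral} are metabelian, so that proof still works when $W_\Si$ is replaced by its quotient by the second derived subgroup.
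\end{remark*}

\subsection{Finitely presented groups}

We use the following result.

\begin{theorem*}[Higman \cite{Hig}]
A group given by finitely many generators and a recursively enumerable set of relations is isomorphic to a subgroup of a finitely presented group.
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{thm-fp}]
Let the fractional part of $r$ be $\sum_{k\in S}2^{-k}$ with $S$ computable. In \eqref{eq-binary} we can take $\Si$ to be the union of $S+n$ and a subset of $\{1,\dots,n\}$, the latter recording the digits of the integer part of $r$. This set is computable.

The group $L\times H_\Si$ is presented on $a,t,b,u$ by the relations $a^2=1$ and $[a,t^kat^{-k}]=1$ for $k\ge1$, the relations in \eqref{eq-presentation}, and four relations saying that $a,t$ commute with $b,u$. This list is recursively enumerable, so $L\times H_\Si$ embeds in a finitely presented group $G$. By the proof of Theorem \ref{thm-fg} and Lemma \ref{lem-basic}, we have $r\in\cC(L\times H_\Si)\subset\cC(G)$.
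\end{proof}

The same proof applies when $S$ is only recursively enumerable. Sets of that kind are also used in \cite{PSZ}.

\end{document}
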